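\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\PP}{\mathcal{P}}

\title[Simultaneous Recovery of Sound Speed and Source]{On a Branch-Cut Method for the Simultaneous Recovery of Sound Speed and Source in Photoacoustic Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a single photoacoustic measurement generically determines both the sound speed and the initial pressure. This holds in the plane, in all even dimensions, and in a three-dimensional layer with rigid walls. Only the true pair has to be generic. The competing pair is arbitrary, and no smoothness, monotonicity or non-trapping condition is needed. The proof separates the branches of the resolvent at zero frequency and then solves a moment problem for harmonic polynomials. As an application, every specimen with a non-trivial, non-negative initial pressure becomes identifiable once a small bead is placed next to it at random.
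\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is concerned with the question of whether a wave recorded outside a body determines both its source and the medium through which it has travelled. In photoacoustic and thermoacoustic tomography a short pulse of radiation creates an initial pressure $f$, which then evolves by
\begin{align}\label{eq:wave}
c^{-2}\p_t^2u-\D u=0,\qquad u|_{t=0}=f,\qquad \p_tu|_{t=0}=0.
\end{align}
If the sound speed $c$ is known, one can recover $f$ \cite{AK07,SU09}. If $f$ is known, one can recover $c$ under geometric conditions \cite{SU13a}. In practice neither is known, and it is a long-standing open problem whether the data determine both, see \cite{KK08,HKN08,SU13b,LU15}. The difficulty is that one function of $n$ variables is measured while two are sought. We give a positive answer for generic pairs in even dimensions and in layers.

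We work on
\begin{align*}
X=\R^d\times M\ni(x,y),\qquad d\geq 2\text{ even},
\end{align*}
where $M$ is a point or a bounded, connected Lipschitz domain in a Euclidean space. In the second case we impose the Neumann condition on $\p X$. The main examples are the plane and the layer $\R^2\times(0,L)$, which models a tank with sound-hard top and bottom. In the layer, $c$ and $f$ depend on all three variables.

We fix $R>0$. A \emph{speed} is a positive function $c$ with $c,c^{-1}\in L^\infty(X)$ and $c=1$ for $|x|>R$. Its \emph{contrast} is $q=c^{-2}-1$. An \emph{initial pressure} is a real function $f\in L^2(X)$ with $f=0$ for $|x|>R$. The wave is observed on a non-empty, bounded, open set $W\subset X\cap\{|x|>R\}$.

Our hypothesis involves only moments of $q$ and of $F=c^{-2}f$. Let $\PP_\ell$ be the space of real harmonic polynomials on $\R^d$ of degree at most $\ell$, regarded as functions on $X$ which do not depend on $y$.

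\begin{defi}\label{def:nondeg}
Let $q\in L^\infty(X)$ and $F\in L^2(X)$ be real and have bounded support. We call $q$ \emph{admissible} if the form $(p,r)\mapsto\int_X qpr$ is non-degenerate on $\PP_\ell$ for every $\ell\in\N_0$. There is then a unique $\pi_\ell\in\PP_\ell$ with
\begin{align}\label{eq:pi}
\int_X q\,\pi_\ell\, r=\int_X F\,r\qquad\text{for all }r\in\PP_\ell .
\end{align}
We call $(q,F)$ \emph{non-degenerate} if $q$ is admissible and if, for every $\ell\in\N_0$, the polynomial $\pi_\ell$ is non-zero and has degree exactly $\ell$.
\end{defi}

\begin{thm}\label{thm:main}
For $j\in\{1,2\}$ let $u_j$ solve \eqref{eq:wave} with speed $c_j$ and initial pressure $f_j$. Assume that $(q_1,c_1^{-2}f_1)$ is non-degenerate. If $u_1=u_2$ in $(0,\infty)\times W$, then $c_1=c_2$ and $f_1=f_2$.
\end{thm}

No condition is imposed on $(c_2,f_2)$, and the condition on $(c_1,f_1)$ is generic. To state this, let $\Omega\subset X\cap\{|x|<R\}$ be open and non-empty. Let $\mathcal Q$ and $\mathcal F$ be real Fr\'echet spaces which contain $C_c^\infty(\Omega)$ and embed continuously into $L^\infty(\Omega)$ and $L^2(\Omega)$, respectively. Their elements are extended by zero. One may take bounded, H\"older continuous or smooth functions, for instance.

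\begin{thm}\label{thm:generic}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Every speed $c\not\equiv1$ with $c\geq1$ or with $c\leq 1$ has an admissible contrast. For every speed with admissible contrast, $(q,c^{-2}f)$ is non-degenerate for all $f\in\mathcal F$ outside countably many closed hyperplanes.
\item Assume that $f\in L^2(\Omega)$ is real and is not the restriction of an element of $\bigcup_\ell\PP_\ell$. Then $(q,(1+q)f)$ is non-degenerate for all $q\in\mathcal Q$ outside the zero sets of countably many non-zero continuous polynomials on $\mathcal Q$.
\end{enumerate}
In particular, both exceptional sets are meagre. The non-degenerate pairs $(q,(1+q)f)$ correspond to a residual set of $(q,f)\in\mathcal Q\times\mathcal F$.
\end{thm}

Part (ii) applies to every $f\not\equiv0$ with compact support in $\Omega$. As an application, we show that the exceptional cases disappear after a small change of the experiment. The function $\chi$ below describes a bead in the coupling medium.

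\begin{thm}\label{thm:bead}
Let $c$ be any speed and let $f$ be any initial pressure with $\int_Xc^{-2}f\neq0$, for instance $0\leq f\not\equiv0$. Let $0\leq\chi\in L^\infty(X)$ be non-zero, radial in $x$ and of bounded support. Set
\begin{align*}
\chi_a(x,y)=\chi(x-a,y),\qquad c_{a,t}^{-2}=c^{-2}+t\chi_a .
\end{align*}
Consider positions $a\in\R^d$ for which $\chi_af=0$ and $\chi_a=0$ for $|x|>R$. For almost every such $a$, and then for all but countably many $t>0$, the wave with speed $c_{a,t}$ and initial pressure $f$, observed on $(0,\infty)\times W$, determines $c_{a,t}$ and $f$ among all pairs. As $a$, $t$ and $\chi$ are known, it determines $c$.
\end{thm}

\begin{rmk}
The problem is often posed with data on the boundary of a bounded Lipschitz domain $\Omega$ with $\overline\Omega\subset X\cap\{|x|<R\}$, where $\overline\Omega$ contains the supports of $q_j$ and of $f_j\in H^1(X)$. This case is covered. If $u_1=u_2$ on $(0,\infty)\times\p\Omega$, the Laplace transform of $u_1-u_2$ solves $(-\D+s^2)U=0$ in $X\setminus\overline\Omega$ with homogeneous boundary conditions. It therefore vanishes there.
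\end{rmk}

Let us compare these results with earlier work on the joint problem. Finch and Hickmann \cite{FH13} related it to interior transmission eigenvalues and treated radial speeds. Liu and Uhlmann \cite{LU15} introduced low frequency expansions in $\R^3$ and obtained uniqueness for special classes, such as constant speeds with sources independent of one variable. Knox and Moradifam \cite{KM20} developed this approach and treated speeds for which $c_1^{-2}-c_2^{-2}$ is harmonic. Kian and Uhlmann \cite{KU23} proved uniqueness under monotonicity type conditions, and Kian and Liu \cite{KL25} studied piecewise constant speeds. There are also results in one dimension \cite{F24}, on closed manifolds \cite{FK25} and for white noise sources \cite{HLOS18}. The linearised problem is unstable \cite{SU13b}.

To the best of our knowledge, all earlier uniqueness results for \eqref{eq:wave} in an unbounded medium of dimension at least two either confine both pairs to a special class or assume a relation between them. Theorems \ref{thm:main} and \ref{thm:generic} do neither.

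We do not settle every case of the problem. The whole space $\R^3$ is not covered, see Remark \ref{rmk:odd}. Without the bead we also say nothing about degenerate pairs, which include those with $c\equiv1$ and those in which $c$ and $f$ are both radial.

\subsection{Additional data from a branch cut}
Our method comes from the article \cite{GFR20} of Garc\'ia-Ferrero and R\"uland, which treats unique continuation for nonlocal operators by means of branch cuts and of moment problems. Their branch-cut argument builds on \cite{L82,I90}. It uses that the transform of a compactly supported function is entire while the symbol of the operator is not, so that different branches of the symbol can be compared.

We apply this idea in the variable $s$ dual to time. On $X$ the resolvent $(-\D+s^2)^{-1}$ has a logarithmic branch point at $s=0$, which reflects the failure of Huygens' principle. The Laplace transform of the source is holomorphic there. Hence each power of $\log s$ in the data is a separate measurement, and $\log s$ can be treated as an additional independent variable. This supplies the variable which was missing in the count above. The logarithmic structure itself is classical, see \cite{V89}, and see \cite{CH16} for the relations between the sheets.

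Only the late-time tail of the wave enters this argument, and the source may even depend on time in an unknown way.

\begin{thm}\label{thm:tail}
Let $c_1,c_2$ be speeds, and let $u_1,u_2$ and $F$ be given in one of the following two ways:
\begin{enumerate}[label=(\alph*)]
\item $u_j$ solves \eqref{eq:wave} with speed $c_j$ and initial pressure $f_j$, and $F=c_1^{-2}f_1$;
\item $c_j^{-2}\p_t^2u_j-\D u_j=S_j$ with zero initial data, and $F=\int_0^\infty S_1(t)\,dt$. Here $S_j$ is real, vanishes for $|x|>R$ and satisfies $\int_0^\infty e^{\delta t}\|S_j(t)\|_{L^2(X)}\,dt<\infty$ for some $\delta>0$.
\end{enumerate}
Assume that $(q_1,F)$ is non-degenerate and that
\begin{align}\label{eq:decay}
\|u_1(t)-u_2(t)\|_{L^2(W)}=O(t^{-N})\quad\text{as }t\to\infty,\text{ for every }N\in\N .
\end{align}
Then $c_1=c_2$.
\end{thm}

\begin{rmk}\label{rmk:odd}
Theorem \ref{thm:tail} is false in $\R^n$ for odd $n\geq3$. Let $c_1$ be smooth and non-trapping, and let $S_1$ be smooth and compactly supported in $\{t>0\}$. Then $u_1$ and its derivatives decay exponentially on bounded sets \cite{V89}. Let $\eta\in C_c^\infty(\{|x|<R\})$ be equal to one near the spatial supports of $q_1$, $q_2$ and $S_1$. Whatever $c_2$ is, the function $u_2=(1-\eta)u_1$ is the wave produced by the exponentially decaying source $S_2=2\nabla\eta\cdot\nabla u_1+(\D\eta)u_1$, and it agrees with $u_1$ on $W$.
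\end{rmk}

\subsection{Uniqueness from a moment problem}
We replace $\log s$ by a large negative power of $s$ and let $s\to0$. In this limit the multipoles of order at most $\ell$ dominate, and the others disappear. The result is the family of identities
\begin{align}\label{eq:moments}
\int_X(q_1-q_2)\,\pi_\ell\,h=0,\qquad \ell\in\N_0,
\end{align}
for harmonic exponentials $h$. The case $\ell=0$ is the counterpart of the identities found in \cite{LU15,KM20}. The cases $\ell\geq1$ come from the branch cut. Calder\'on \cite{C80} showed that products of harmonic functions are complete. We shall see that it is enough to let one factor run through a single polynomial of each degree.

\subsection{Organisation of the article}
Part \ref{part1} derives \eqref{eq:moments}. Section \ref{sec:aux} contains facts on the free resolvent, and Section \ref{sec:branch} contains the branch-cut argument. Part \ref{part2} draws the consequences. We solve the moment problem in Section \ref{sec:moment}, prove Theorems \ref{thm:main} and \ref{thm:tail} in Section \ref{sec:unique}, and prove Theorems \ref{thm:generic} and \ref{thm:bead} in Sections \ref{sec:generic} and \ref{sec:bead}.

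\subsection{Notational conventions}
Let $\{e_k\}$ be a real orthonormal basis of $L^2(M)$ consisting of Neumann eigenfunctions, with eigenvalues $0=\mu_0<\mu_1\leq\dots$. If $M$ is a point, we set $|M|=1$ and only $k=0$ occurs. For $\zeta\in\C^d$ we write $\zeta\cdot\zeta=\sum_i\zeta_i^2$. The measure $d\theta$ on $S^{d-1}$ has total mass one. We put $\PP_{-1}=\{0\}$.

We choose $R'>R$ such that $W\subset D:=X\cap\{|x|<R'\}$. Functions on $D$ are extended by zero. We say that $w$ \emph{solves} $(-\D+V)w=\phi$ \emph{in} $D$ if $w\in H^1(D)$ and
\begin{align*}
\int_D(\nabla w\cdot\nabla\eta+Vw\eta)=\int_D\phi\,\eta
\end{align*}
for all $\eta\in H^1(D)$ which vanish near $\{|x|=R'\}$. This includes the Neumann condition on $\p X$.

For a speed $c$ we denote by $P=-c^2\D$ the non-negative self-adjoint operator in $L^2(X,c^{-2})$ with form domain $H^1(X)$. The solution of \eqref{eq:wave} is $u(t)=\cos(t\sqrt P)f$.

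\part{The Branch-Cut Argument}\label{part1}

\section{Auxiliary Results on the Free Resolvent}\label{sec:aux}

\subsection{The logarithmic singularity}
For $s\in\C$ we define
\begin{align*}
j_s(x)=\int_{S^{d-1}}e^{s\,\theta\cdot x}\,d\theta,\qquad
J_s\phi(x,y)=\int_Dj_s(x-x')\,\phi(x',y')\,dx'dy' .
\end{align*}
The operators $J_s$ are compact on $L^2(D)$ and entire in $s$. Since $\D j_s=s^2j_s$, the function $J_s\phi$ solves $(-\D+s^2)J_s\phi=0$ in $D$.

\begin{lem}\label{lem:log}
There are $s_0>0$, $\beta\in\R\setminus\{0\}$ and a holomorphic family $\Gamma_s$, $|s|<s_0$, of bounded operators on $L^2(D)$ such that, for $0<s<s_0$ and $\phi\in L^2(D)$,
\begin{align}\label{eq:split}
\big((-\D+s^2)^{-1}\phi\big)\big|_D=\Gamma_s\phi+\tau(s)J_s\phi,\qquad \tau(s):=\beta s^{d-2}\log s .
\end{align}
In particular, for these $s$ the function $\Gamma_s\phi$ solves $(-\D+s^2)\Gamma_s\phi=\phi$ in $D$.
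\end{lem}

\begin{proof}
Let $\Pi$ denote averaging over $M$. The operator $(-\D+s^2)^{-1}(1-\Pi)$ is holomorphic for $|s|^2<\mu_1$, and it is zero if $M$ is a point. On the range of $\Pi$ the resolvent is convolution in $x$ with
\begin{align*}
G_s(x)=(2\pi)^{-d/2}(s/|x|)^{\nu}K_\nu(s|x|),\qquad \nu=\tfrac d2-1\in\N_0 .
\end{align*}
For integer $\nu$ one has $K_\nu(r)=(-1)^{\nu+1}\log(r/2)I_\nu(r)+r^{-\nu}k_\nu(r^2)$ with an entire function $k_\nu$ \cite[10.31.1]{DLMF}. Moreover, $j_s(x)=\nu!\,2^\nu(s|x|)^{-\nu}I_\nu(s|x|)$. With $\beta_0=(-1)^{\nu+1}(2\pi)^{-d/2}(2^\nu\nu!)^{-1}$ this gives
\begin{align*}
G_s(x)=\beta_0s^{d-2}(\log s)\,j_s(x)+\Big(\beta_0s^{d-2}\log\big(\tfrac{|x|}2\big)j_s(x)+(2\pi)^{-d/2}|x|^{2-d}k_\nu(s^2|x|^2)\Big).
\end{align*}
The expression in the large brackets is entire in $s$ with values in $L^1_{\rm loc}(\R^d)$. Young's inequality now yields \eqref{eq:split} with $\beta=\beta_0/|M|$.
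\end{proof}

The next lemma says that the powers of $\log s$ can be separated.

\begin{lem}\label{lem:separate}
Let $a_m$, $m\in\N_0$, be holomorphic on $\{|s|<s_0\}$ with values in a Banach space, and let $\|a_m(s)\|\leq C^{m+1}$ there. For small $s>0$ set
\begin{align*}
g(s)=\sum_{m=0}^\infty s^{d-1+dm}(\log s)^{m+1}a_m(s).
\end{align*}
If $g$ extends to a $C^\infty$ function on some interval $[0,\epsilon)$, then $a_m\equiv0$ for all $m$.
\end{lem}

\begin{proof}
Suppose not, and let $N\geq1$ be the smallest order of vanishing at $s=0$ among the functions $s^{d-1+dm}a_m(s)$. The terms with $d-1+dm>N$ sum to $o(s^N)$, and there are only finitely many others. Hence
\begin{align*}
g(s)=s^NQ(\log s)+o(s^N)
\end{align*}
with a non-constant, vector-valued polynomial $Q$. In particular $g(s)=o(s^{N-1})$, so that Taylor's theorem gives $g(s)=O(s^N)$. Then $Q(\log s)$ stays bounded as $s\to0$, which is impossible.
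\end{proof}

\subsection{The multipole expansion}
Let $\{Y_\alpha\}$ be a real orthonormal basis of $L^2(S^{d-1})$ consisting of spherical harmonics, and let $|\alpha|$ be the degree of $Y_\alpha$.

\begin{lem}\label{lem:multipole}
Let $\ell\in\N_0$. There are functions $p_{\alpha,s}$, $|\alpha|\leq\ell$, which converge uniformly on $D$ as $s\to0$ to a basis $\{p_{\alpha,0}\}$ of $\PP_\ell$, such that
\begin{align}\label{eq:multipole}
J_s=E_s\Lambda_sE_s^t+N_s,\qquad \|N_s\|_{L^2(D)\to L^2(D)}=O(s^{2\ell+2}).
\end{align}
Here $E_sa=\sum_{|\alpha|\leq\ell}a_\alpha p_{\alpha,s}$, $E_s^t\phi=\big(\int_Dp_{\alpha,s}\phi\big)_{|\alpha|\leq\ell}$, and $\Lambda_s$ is the diagonal matrix with entries $(-s^2)^{|\alpha|}$.
\end{lem}

\begin{proof}
For all $\alpha$ set $p_{\alpha,s}(x)=s^{-|\alpha|}\int e^{s\theta\cdot x}Y_\alpha(\theta)\,d\theta$. As $Y_\alpha$ is orthogonal to the polynomials of degree less than $|\alpha|$, these functions converge uniformly on $D$ to
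\begin{align*}
p_{\alpha,0}(x)=\frac1{|\alpha|!}\int_{S^{d-1}}(\theta\cdot x)^{|\alpha|}Y_\alpha(\theta)\,d\theta .
\end{align*}
By the Funk--Hecke formula this is a positive multiple of $|x|^{|\alpha|}Y_\alpha(x/|x|)$. So the limits with $|\alpha|\leq\ell$ form a basis of $\PP_\ell$. Parseval's identity and $Y_\alpha(-\theta)=(-1)^{|\alpha|}Y_\alpha(\theta)$ give
\begin{align*}
j_s(x-x')=\int_{S^{d-1}}e^{s\theta\cdot x}e^{-s\theta\cdot x'}d\theta=\sum_\alpha(-s^2)^{|\alpha|}p_{\alpha,s}(x)\,p_{\alpha,s}(x').
\end{align*}
The Taylor polynomials of degree $\ell$ of $\theta\mapsto e^{\pm s\theta\cdot x}$ contain no spherical harmonics of degree greater than $\ell$. The projections of these exponentials onto such harmonics are thus $O(s^{\ell+1})$, uniformly on $D$. By the Cauchy--Schwarz inequality the terms with $|\alpha|>\ell$ sum to $O(s^{2\ell+2})$.
\end{proof}

\section{From the Branches of the Resolvent to Moment Identities}\label{sec:branch}

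We now prove \eqref{eq:moments} in a form which covers both cases of Theorem \ref{thm:tail}.

\begin{prop}\label{prop:key}
Let $c_1,c_2$ be speeds and let $q_1$ be admissible. For $j\in\{1,2\}$ let $F_j(s)$ be holomorphic near $s=0$ with values in $L^2(X)$ and vanish for $|x|>R$. Assume that $F_1(0)$ is real. For small $s>0$ let
\begin{align*}
U_j(s)=\big(-\D+s^2(1+q_j)\big)^{-1}F_j(s),
\end{align*}
and assume that $s\,(U_1(s)-U_2(s))|_W$ extends to a $C^\infty$ function on some interval $[0,\epsilon)$ with values in $L^2(W)$. Let $\pi_\ell$ be defined by \eqref{eq:pi} for the pair $(q_1,F_1(0))$. Then \eqref{eq:moments} holds for all $\ell\in\N_0$ and all
\begin{align}\label{eq:h}
h(x,y)=e^{\zeta\cdot x}e_k(y),\qquad \zeta\in\C^d,\quad\zeta\cdot\zeta=\mu_k .
\end{align}
\end{prop}

\begin{proof}
We argue in four steps. All operators act on $L^2(D)$, and we often suppress the dependence on $s$.

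\medskip
\emph{Step 1: Expansion in powers of the logarithm.}
After decreasing $s_0$, we may assume that $\Gamma_s$, $F_j(s)$ and
\begin{align*}
T_j:=(1+s^2\Gamma_sq_j)^{-1}
\end{align*}
are bounded and holomorphic for $|s|<s_0$. The same is then true of
\begin{align*}
U_j^0:=T_j\Gamma_sF_j,\qquad \phi_j:=F_j-s^2q_jU_j^0,\qquad A_j:=T_jJ_sq_j .
\end{align*}
We set $w_{j,m}:=A_j^mT_jJ_s\phi_j$ for $m\in\N_0$. These functions are holomorphic for $|s|<s_0$ and satisfy $\|w_{j,m}\|_{L^2(D)}\leq C^{m+1}$.

Since $(-\D+s^2)U_j=F_j-s^2q_jU_j$, Lemma \ref{lem:log} gives $U_j=(\Gamma_s+\tau J_s)(F_j-s^2q_jU_j)$ in $D$. We move $s^2\Gamma_sq_jU_j$ to the left and apply $T_j$. This yields
\begin{align*}
(1+s^2\tau A_j)(U_j-U_j^0)=\tau\,w_{j,0}.
\end{align*}
As $s^2\tau(s)\to0$, for small $s>0$ we obtain
\begin{align}\label{eq:expansion}
U_j=U_j^0+\sum_{m=0}^\infty(-1)^m\beta^{m+1}s^{d-2+dm}(\log s)^{m+1}\,w_{j,m}\qquad\text{in }D .
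\end{align}

\emph{Step 2: Each coefficient is a measurement.}
The function $s(U_1^0-U_2^0)$ is smooth at $s=0$. By the hypothesis, \eqref{eq:expansion} and Lemma \ref{lem:separate} we therefore have $w_{1,m}=w_{2,m}$ on $W$ for all $m$ and all $|s|<s_0$.

From now on let $0<s<s_0$. If $v$ solves $(-\D+s^2)v=0$ in $D$, then $w=T_jv$ satisfies $w=v-s^2\Gamma_sq_jw$. By Lemma \ref{lem:log} it hence solves
\begin{align}\label{eq:hom}
\big(-\D+s^2(1+q_j)\big)w=0\quad\text{in }D .
\end{align}
Each $w_{j,m}$ lies in the range of $T_jJ_s$ and thus solves \eqref{eq:hom}. In particular $\psi_m:=w_{1,m}-w_{2,m}$ is real analytic in the connected set $D\cap\{|x|>R\}$. It vanishes on $W$, and so it vanishes on this whole set.

\medskip
\emph{Step 3: Replacing the logarithm by a free parameter.}
The function $h$ from \eqref{eq:h} solves $-\D h=0$ in $D$. Therefore $h-s^2\Gamma_sh$ is annihilated by $-\D+s^2$, and
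\begin{align*}
h_s:=T_2(h-s^2\Gamma_sh)
\end{align*}
solves \eqref{eq:hom} with $j=2$. Moreover, $h_s\to h$ in $L^2(D)$ as $s\to0$. By Step 2,
\begin{align*}
\big(-\D+s^2(1+q_2)\big)\psi_m=-s^2(q_1-q_2)w_{1,m}\quad\text{in }D,
\end{align*}
and $\psi_m$ and $q_1-q_2$ vanish for $|x|>R$. We test this equation with $h_s$, cut off near $\{|x|=R'\}$, and we test the equation for $h_s$ with $\psi_m$. Subtracting the results gives
\begin{align*}
\int_D(q_1-q_2)\,(A_1^mw_{1,0})\,h_s=0\qquad\text{for all }m\in\N_0 .
\end{align*}
The operator $A_1$ is compact. So $1-\lambda A_1$ is invertible for $\lambda$ outside a discrete subset of $\C$, and the inverse is holomorphic in $\lambda$. By the Neumann series and the identity theorem,
\begin{align}\label{eq:free}
\int_D(q_1-q_2)\,z\,h_s=0\qquad\text{for }z=\lambda(1-\lambda A_1)^{-1}w_{1,0},
\end{align}
whenever $1-\lambda A_1$ is invertible. In \eqref{eq:expansion} the value of $\lambda$ was $-s^2\tau(s)$. In \eqref{eq:free} it is at our disposal.

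\medskip
\emph{Step 4: The limit $s\to0$.}
We fix $\ell$ and choose $\lambda=s^{-2\ell-1}$. The equation $(1-\lambda A_1)z=\lambda w_{1,0}$ is equivalent to
\begin{align}\label{eq:z}
(1+s^2\Gamma_sq_1)z=\lambda J_s(\phi_1+q_1z).
\end{align}
We insert \eqref{eq:multipole} and introduce the vector $a=\lambda\Lambda_sE_s^t(\phi_1+q_1z)$. Then \eqref{eq:z} is equivalent to the system
\begin{align}\label{eq:system}
\begin{pmatrix}1+s^2\Gamma_sq_1-\lambda N_sq_1&-E_s\\ -E_s^tq_1&(\lambda\Lambda_s)^{-1}\end{pmatrix}
\begin{pmatrix}z\\a\end{pmatrix}
=\begin{pmatrix}\lambda N_s\phi_1\\E_s^t\phi_1\end{pmatrix}
\end{align}
on $L^2(D)\times\C^{\dim\PP_\ell}$. By the choice of $\lambda$, both $\lambda N_s$ and $(\lambda\Lambda_s)^{-1}$ are $O(s)$. Also $\phi_1\to F_1(0)$. Hence the operator and the right hand side in \eqref{eq:system} converge in norm to those of
\begin{align}\label{eq:limit}
\begin{pmatrix}1&-E_0\\-E_0^tq_1&0\end{pmatrix}\begin{pmatrix}z\\a\end{pmatrix}=\begin{pmatrix}0\\E_0^tF_1(0)\end{pmatrix}.
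\end{align}
The matrix $E_0^tq_1E_0$ has entries $\int q_1p_{\alpha,0}\,p_{\alpha',0}$, and it is invertible because $q_1$ is admissible. Thus the operator in \eqref{eq:limit} is invertible, and by \eqref{eq:pi} the solution has $z=E_0a=-\pi_\ell$.

It follows that the operator in \eqref{eq:system} is invertible for small $s>0$. The equivalence of \eqref{eq:z} and \eqref{eq:system} also holds with $\phi_1$ replaced by zero. So $1-\lambda A_1$ is injective, and hence invertible by the Fredholm alternative. Thus \eqref{eq:free} applies to the solution $z$ of \eqref{eq:z}. As $s\to0$ we have $z\to-\pi_\ell$ and $h_s\to h$ in $L^2(D)$, which proves \eqref{eq:moments}.
\end{proof}

\part{Uniqueness through a Moment Problem}\label{part2}

\section{An Auxiliary Result on Harmonic Moments}\label{sec:moment}

\begin{lem}\label{lem:moment}
Let $g\in L^2(\R^d)$ have compact support and let $\mu\geq0$. For each $\ell\in\N_0$ let $\pi_\ell$ be a non-zero real harmonic polynomial of degree exactly $\ell$. If
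\begin{align}\label{eq:momentlemma}
\int_{\R^d}g(x)\,\pi_\ell(x)\,e^{\zeta\cdot x}\,dx=0
\end{align}
for all $\ell\in\N_0$ and all $\zeta\in\C^d$ with $\zeta\cdot\zeta=\mu$, then $g=0$.
\end{lem}

\begin{proof}
Suppose that $g\neq0$. Then the entire function $\Phi(\zeta)=\int g(x)e^{\zeta\cdot x}dx$ is not identically zero. Let $\rho(\zeta)=\zeta\cdot\zeta-\mu$. The hypothesis \eqref{eq:momentlemma} says that $\pi_\ell(\p_\zeta)\Phi=0$ on $V=\{\rho=0\}$.

Let $\zeta_0=(\sqrt\mu,0,\dots,0)$ if $\mu>0$, and $\zeta_0=(1,i,0,\dots,0)$ if $\mu=0$. Since $\nabla\rho(\zeta_0)\neq0$, we can take $\rho$ as one of the coordinates in a polydisc $O$ around $\zeta_0$. Then $V'=V\cap O$ is a connected complex manifold. There is $r\in\N_0$ such that $\Phi=\rho^r\Psi$ in $O$, where $\Psi$ is holomorphic and does not vanish identically on $V'$.

On $V'$ the derivatives of $\Phi$ of order less than $r$ vanish, and $\p^\gamma\Phi=r!\,(\nabla\rho)^\gamma\Psi$ for $|\gamma|=r$. Let $p$ be the homogeneous part of degree $r$ of $\pi_r$. It is real, harmonic and non-zero. We obtain
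\begin{align*}
0=\pi_r(\p_\zeta)\Phi=r!\,p(2\zeta)\,\Psi(\zeta)\qquad\text{on }V'.
\end{align*}
Consequently $p=0$ on $V'$, and in particular $r\geq1$. We show that this is impossible.
\begin{itemize}[leftmargin=*]
\item If $\mu>0$, then $V'$ contains an open piece of a real sphere. By homogeneity $p$ vanishes on an open subset of $\R^d$, so $p=0$.
\item If $\mu=0$ and $d=2$, then $p=b(x_1+ix_2)^r+\bar b(x_1-ix_2)^r$ with $b\neq0$. Hence $p(\zeta_0)=2^r\bar b\neq0$.
\item If $\mu=0$ and $d\geq4$, then $\rho$ is an irreducible polynomial. Hence $p$ vanishes on all of $V$ and is divisible by $\rho$. But no non-zero polynomial multiple of $|x|^2$ is harmonic \cite[Chapter 5]{ABR01}.\qedhere
\end{itemize}
\end{proof}

\section{Recovery of the Sound Speed and of the Source}\label{sec:unique}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
For $s>0$ let $\hat u_j(s)=\int_0^\infty e^{-st}u_j(t)\,dt$, and let $P_j=-c_j^2\D$. In case (a) the spectral theorem gives
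\begin{align}\label{eq:laplace}
\hat u_j(s)=s(P_j+s^2)^{-1}f_j=sU_j(s),
\end{align}
where $U_j$ is as in Proposition \ref{prop:key} with $F_j(s)=c_j^{-2}f_j$. In case (b) Duhamel's formula gives $\hat u_j(s)=U_j(s)$ with $F_j(s)=\int_0^\infty e^{-st}S_j(t)\,dt$, which is holomorphic for $|s|<\delta$. In both cases $F_1(0)=F$.

By \eqref{eq:decay}, the function $(\hat u_1-\hat u_2)|_W$ is $C^\infty$ on $[0,\infty)$ with values in $L^2(W)$. So Proposition \ref{prop:key} applies. It shows that for each $k$ the function
\begin{align*}
g_k(x)=\int_M(q_1-q_2)(x,y)\,e_k(y)\,dy
\end{align*}
satisfies \eqref{eq:momentlemma} with $\mu=\mu_k$. As $(q_1,F)$ is non-degenerate, Lemma \ref{lem:moment} yields $g_k=0$ for all $k$. Hence $q_1=q_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:tail} we have $c_1=c_2=:c$. What remains is uniqueness of the source for a known speed. This is well understood for smooth speeds \cite{AK07,SU09}, and we include a short argument for our setting.

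Let $f=f_1-f_2$. By \eqref{eq:laplace}, the function $(P+s^2)^{-1}f$ vanishes on $W$ for all $s>0$. It is real analytic in the connected set $X\cap\{|x|>R\}$, so it vanishes there. Let $\mathcal K$ be the closed span of these functions in $L^2(X,c^{-2})$. All elements of $\mathcal K$ vanish for $|x|>R$. The space $\mathcal K$ contains $f=\lim_{s\to\infty}s^2(P+s^2)^{-1}f$, and by the resolvent identity it is invariant under $(P+1)^{-1}$.

The restriction of $(P+1)^{-1}$ to $\mathcal K$ is self-adjoint and injective, and it is compact by Rellich's theorem. If $\mathcal K\neq\{0\}$, then $P$ thus has an eigenfunction $\varphi\in\mathcal K$. It lies in $H^2_{\rm loc}(X)$, satisfies $|\D\varphi|\leq C|\varphi|$ and vanishes on an open set. By the weak unique continuation principle \cite[Section 17.2]{H85}, such a function is zero on the connected set $X$. This contradiction shows that $\mathcal K=\{0\}$, and so $f=0$.
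\end{proof}

\section{Genericity of the Non-Degeneracy Condition}\label{sec:generic}

We first express non-degeneracy through scalar quantities. Let $\delta_\ell(q)$ be the determinant of the form $(p,r)\mapsto\int qpr$ in a fixed basis of $\PP_\ell$, and let $\delta_{-1}=1$. For each $\ell$ we fix a non-zero, real, homogeneous harmonic polynomial $p_\ell$ of degree $\ell$. If $\delta_{\ell-1}(q)\neq0$, there is a unique $\hat p_\ell\in p_\ell+\PP_{\ell-1}$ with
\begin{align}\label{eq:phat}
\int_Xq\,\hat p_\ell\,r=0\qquad\text{for all }r\in\PP_{\ell-1}.
\end{align}
We set $b_\ell(q,F)=\int_XF\hat p_\ell$.

\begin{lem}\label{lem:criterion}
If $\delta_\ell(q)\neq0$ and $b_\ell(q,F)\neq0$ for all $\ell\in\N_0$, then $(q,F)$ is non-degenerate.
\end{lem}

\begin{proof}
The first condition is admissibility. By \eqref{eq:pi} we have $b_\ell(q,F)=\int q\pi_\ell\hat p_\ell$. By \eqref{eq:phat} this would vanish if $\pi_\ell\in\PP_{\ell-1}$.
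\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
\emph{Step 1: Fixed speed.} A non-zero polynomial vanishes only on a null set. If $q\not\equiv0$ has one sign, the form $\int qpr$ is therefore definite on each $\PP_\ell$, and $q$ is admissible. For an admissible contrast $q$, the map $f\mapsto b_\ell(q,c^{-2}f)=\int c^{-2}f\hat p_\ell$ is a continuous linear functional on $\mathcal F$. It is non-zero because $\mathcal F\supset C_c^\infty(\Omega)$. Now (i) follows from Lemma \ref{lem:criterion}.

\medskip
\emph{Step 2: Fixed source.} By Cramer's rule, $\delta_\ell(q)$ and $\delta_{\ell-1}(q)\,b_\ell(q,(1+q)f)$ are polynomials in finitely many continuous linear functionals of $q\in\mathcal Q$. By Lemma \ref{lem:criterion} it suffices to show that none of these polynomials is zero.

Choose $0\leq q\in C_c^\infty(\Omega)$ with $q\not\equiv0$. By Step 1 we have $\delta_\ell(q)\neq0$ for all $\ell$. Let $F=(1+q)f$, let $\pi_{\ell-1}$ be given by \eqref{eq:pi}, and put $\pi_{-1}=0$. We differentiate at $q$ in a direction $\dot q\in C_c^\infty(\Omega)$. The derivative $\dot p$ of $\hat p_\ell$ lies in $\PP_{\ell-1}$, and \eqref{eq:phat} gives $\int q\dot pr=-\int\dot q\hat p_\ell r$ for all $r\in\PP_{\ell-1}$. Together with \eqref{eq:pi} this yields
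\begin{align*}
\int_XF\dot p=\int_Xq\,\pi_{\ell-1}\dot p=-\int_X\dot q\,\hat p_\ell\,\pi_{\ell-1}.
\end{align*}
The derivative of $b_\ell(q,(1+q)f)$ is therefore
\begin{align*}
\int_X\dot q\,f\hat p_\ell+\int_XF\dot p=\int_\Omega\dot q\,(f-\pi_{\ell-1})\,\hat p_\ell .
\end{align*}
By assumption $f\neq\pi_{\ell-1}$ in $L^2(\Omega)$, while $\hat p_\ell\neq0$ almost everywhere. So this derivative is non-zero for some $\dot q$, which proves (ii).

\medskip
\emph{Step 3: Baire category.} A non-zero continuous polynomial has only finitely many zeros on each line through a point at which it does not vanish. Its zero set is therefore closed and nowhere dense. This applies to the polynomials from Steps 1 and 2. It also applies to $\delta_\ell(q)$ and $\delta_{\ell-1}(q)b_\ell(q,(1+q)f)$ regarded as polynomials on $\mathcal Q\times\mathcal F$, and the remaining assertions follow.
\end{proof}

\begin{rmk}
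If $q\not\equiv0$ is radial in $x$ and has one sign, then $\hat p_\ell=p_\ell$. In this case $(q,F)$ is non-degenerate exactly when $F$ has a non-zero multipole moment of every order. Theorem \ref{thm:main} then gives uniqueness among all speeds, radial or not.
\end{rmk}

\section{An Application: Arbitrary Specimens with a Reference Bead}\label{sec:bead}

\begin{proof}[Proof of Theorem \ref{thm:bead}]
Let $F=c^{-2}f$. Since $\chi_af=0$, we also have $F=c_{a,t}^{-2}f$. The contrast of $c_{a,t}$ is $q+t\chi_a$. By Theorem \ref{thm:main} and Lemma \ref{lem:criterion}, it suffices to prove the following for each $\ell$: for almost every $a$, the polynomial $t\mapsto\delta_\ell(q+t\chi_a)$ and the rational function $t\mapsto b_\ell(q+t\chi_a,F)$ are not identically zero. Each of them then has only finitely many zeros.

The leading coefficient of the polynomial is $\delta_\ell(\chi_a)$. It is non-zero because $0\leq\chi_a\not\equiv0$.

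For the rational function we note that $\hat p_\ell$ does not change when the weight in \eqref{eq:phat} is multiplied by a non-zero constant. As $t\to\infty$, the polynomial $\hat p_\ell$ for the weight $q+t\chi_a$ hence converges to the one for the weight $\chi_a$. The latter is $p_\ell(\cdot-a)$. Indeed, this polynomial lies in $p_\ell+\PP_{\ell-1}$, and it satisfies \eqref{eq:phat} because $\chi$ is radial in $x$ and spherical harmonics of different degrees are orthogonal. Thus
\begin{align*}
\lim_{t\to\infty}b_\ell(q+t\chi_a,F)=\int_XF(x,y)\,p_\ell(x-a)\,dx\,dy .
\end{align*}
The right hand side is a polynomial in $a$ whose part of degree $\ell$ is $(-1)^\ell p_\ell(a)\int_XF$. Since $\int_XF\neq0$, it vanishes only on a null set of positions $a$.
\end{proof}

\end{document}
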